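\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\cspn}{\overline{span}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\K}{\mathcal K}
\newcommand*{\A}{\mathcal A}
\newcommand*{\J}{\mathcal J}
\newcommand*{\NN}{\mathcal N}
\newcommand*{\cstar}{\texorpdfstring{$C^*$\nobreakdash-\hspace{0pt}}{C*-}}

\begin{document}
\title[Duality for separated graph \cstar{}algebras]{A short proof of duality\\ for separated graph \cstar{}algebras}
\author{Claude}
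\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, Buss and Dalla Costa showed that the full and reduced \cstar{}algebras of a skew product of a separated graph are crossed products by a maximal and a normal coaction, respectively. We give a short and elementary proof of this theorem and of its consequences for free actions and Fell bundles.

Both cases are reduced to the injectivity of one homomorphism. For the full algebra this homomorphism has an evident left inverse. For the reduced algebra we describe the canonical conditional expectation by its vanishing on words that avoid five kinds of adjacent letters, a condition which is visibly inherited by skew products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graph \cstar{}algebras are defined by relations that can be read off from a directed graph, so constructions with graphs often have operator-algebraic counterparts. Ara and Goodearl \cite{AG,AGalg} enlarged this class by partitioning the edges that leave each vertex and imposing the Cuntz--Krieger relations on each part separately. The resulting \emph{separated graph} $(E,C)$ has a full \cstar{}algebra $C^*(E,C)$ and, if all parts are finite, a reduced one $C^*_r(E,C)$. Both are amalgamated free products. For instance, $n$ loops at one vertex, separated into singletons, give the full and reduced \cstar{}algebras of the free group of rank $n$. In particular, the gauge-invariant uniqueness theorem is no longer available.

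The purpose of this paper is to simplify the proofs of the results of Ara, Buss and Dalla Costa \cite{ABD} on free actions. Theorems~\ref{thm:GT}--\ref{thm:free} below are theirs. The first extends a theorem of Gross and Tucker \cite[Theorem~2.2.2]{GT}.

\begin{theorem}\label{thm:GT}
If a group $G$ acts freely on a separated graph $(F,D)$, with quotient $(E,C)=(F/G,D/G)$, then $(F,D)$ is equivariantly isomorphic to the skew product $(E\times_cG,C\times_cG)$ for some labeling $c\colon E^1\to G$.
\end{theorem}

For ordinary graphs, the \cstar{}algebra of a skew product was identified with a crossed product by Kumjian and Pask \cite{KP} when $G$ is abelian, and by Kaliszewski, Quigg and Raeburn \cite{KQR} for all discrete groups. The main theorem of \cite{ABD} is the version for separated graphs.

\begin{theorem}\label{thm:main}
Let $(E,C)$ be a separated graph and $c\colon E^1\to G$ a labeling.
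\begin{enumerate}
\item[(a)] There is a maximal coaction $\delta_c$ of $G$ on $C^*(E,C)$ with $\delta_c(P_v)=P_v\otimes1$ and $\delta_c(S_e)=S_e\otimes c(e)$, and a canonical isomorphism
\[C^*(E,C)\rtimes_{\delta_c}G\cong C^*(E\times_cG,C\times_cG).\]
\item[(b)] If $(E,C)$ is finitely separated, then $\delta_c$ factors through a normal coaction $\delta_c^r$ on $C^*_r(E,C)$, and the isomorphism in \textup{(a)} factors through
\[C^*_r(E,C)\rtimes_{\delta^r_c}G\cong C^*_r(E\times_cG,C\times_cG).\]
\end{enumerate}
Both isomorphisms carry the dual action to the action induced by translation.
\end{theorem}

It has the following dual form.

\begin{theorem}\label{thm:free}
A free action of $G$ on a separated graph $(F,D)$ induces an action $\alpha$ on $C^*(F,D)$, and
\[C^*(F,D)\rtimes_\alpha G\cong C^*(F/G,D/G)\otimes\K(\ell^2G).\]
If $(F,D)$ is finitely separated, then $\alpha$ factors through an action $\alpha_r$ on $C^*_r(F,D)$, and this isomorphism factors through
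\[C^*_r(F,D)\rtimes_{\alpha_r,r}G\cong C^*_r(F/G,D/G)\otimes\K(\ell^2G).\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{ABD}. There, part (a) uses a linear basis of the Leavitt path algebra, a covariant representation built from strictly convergent sums, and a maximality criterion from \cite{BE}. Part (b) rests on an inductive analysis of the values of the canonical conditional expectation on paths, which is needed again to compare these values under group actions and skew products. One then has to show that the reduced quotients of \cite{KM} are compatible with tensor products and with crossed products by coactions.

We need none of these steps. The formula
\[S_e\longmapsto S_{(e,1)}u_{c(e)}\]
maps the algebra of $(E,C)$ into the ordinary crossed product of the algebra of the skew product by translation. Once this map is known to be injective, a computation with matrix units gives the isomorphism, its equivariance, and maximality or normality at the same time. In the reduced case, we add the centered range projections $T_e$ to the generators and treat them as letters. The expectation is then determined by its vanishing on certain words, which are recognized by looking only at adjacent letters. No nonzero value of the expectation has to be computed.

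Several ingredients have precedents. The left inverse used for part (a) is the map $\Theta$ of \cite[Theorem~3.1]{KQR}, and the matrix unit argument is an elementary form of Landstad duality for coactions \cite{Q}. The elements $T_e$, and the fact that the expectation kills $S_\mu T_eS_\nu^*$ in a single free factor, appear within the induction in \cite[Section~4.2]{ABD}. Our words and Proposition~\ref{prop:unique} are analogous to the reduced operators and the universal property for graphs of \cstar{}algebras in \cite[Section~3]{FF}. We use no result of these papers. The substantial input to Theorems~\ref{thm:GT}--\ref{thm:free} is just the construction of $C^*_r(E,C)$ with its faithful expectation, recalled in Section~\ref{sec:amalg}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:full} contains the proof of Theorem~\ref{thm:GT}, the matrix unit argument, and the full case. Section~\ref{sec:reduced} treats the reduced case. In Section~\ref{sec:Fell} we recover the Fell bundle descriptions of \cite{ABD}.

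\section{Preliminaries}\label{sec:prelim}

Groups are discrete, homomorphisms of \cstar{}algebras preserve adjoints, and $\otimes$ is the minimal tensor product. We make no countability assumptions.

\subsection{Separated graphs and skew products}

A \emph{separated graph} $(E,C)$ is a directed graph $E=(E^0,E^1,s,r)$ together with $C=\bigcup_{v\in E^0}C_v$, where $C_v$ is a partition of $s^{-1}(v)$ into nonempty sets. It is \emph{finitely separated} if every $X\in C$ is finite. Paths $\mu=e_1\cdots e_n$ satisfy $r(e_i)=s(e_{i+1})$, and vertices are paths of length zero.

An \emph{action} of $G$ on $(E,C)$ is an action by graph automorphisms that permute the members of $C$. It is \emph{free} if it is free on $E^0$. The quotient $(E/G,C/G)$ is the graph of orbits, separated by the images of the members of $C$.

Given a \emph{labeling} $c\colon E^1\to G$, the \emph{skew product} $(E\times_cG,C\times_cG)$ has vertices $E^0\times G$, edges $E^1\times G$,
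\[s(e,g)=(s(e),g),\qquad r(e,g)=(r(e),gc(e)),\]
and is separated by the sets $X\times\{g\}$ with $X\in C$ and $g\in G$. The group acts freely on it by translation, $k\cdot(x,g)=(x,kg)$.

\subsection{Coactions and their crossed products}

Write $\K=\K(\ell^2G)$. On the standard basis $(\xi_h)$ of $\ell^2G$, the regular representations are $\lambda_g\xi_h=\xi_{gh}$ and $\rho_g\xi_h=\xi_{hg^{-1}}$. Let $m_{g,h}\in\K$ be the matrix unit that sends $\xi_{h^{-1}}$ to $\xi_{g^{-1}}$. Then
\begin{equation}\label{eq:units}
\lambda_k\,m_{gk,gk}=m_{g,gk},\qquad \rho_k\,m_{g,h}\,\rho_l^*=m_{kg,lh}.
\end{equation}

A \emph{coaction} of $G$ on $A$ is an injective homomorphism $\delta\colon A\to A\otimes C^*(G)$ such that $(\delta\otimes\id)\delta=(\id\otimes\delta_G)\delta$, where $\delta_G(g)=g\otimes g$, and such that $\delta(A)(1\otimes C^*(G))$ spans a dense subspace of $A\otimes C^*(G)$. Its crossed product is the \cstar{}algebra
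\[A\rtimes_\delta G=\cspn\{(\id\otimes\lambda)(\delta(a))\,(1\otimes m_{g,g}):a\in A,\ g\in G\}\subseteq A\otimes\K,\]
with the \emph{dual action} $\widehat\delta_g=\Ad(1\otimes\rho_g)$.

For an action $\gamma$ of $G$ on $B$, both $B\rtimes_\gamma G$ and $B\rtimes_{\gamma,r}G$ contain $B$ and are densely spanned by the elements $bu_g$, where the $u_g$ are unitary multipliers with $u_gbu_g^*=\gamma_g(b)$. A coaction $\delta$ is \emph{maximal} if
\begin{equation}\label{eq:canonical}
zu_g\longmapsto z(1\otimes\rho_g)\qquad(z\in A\rtimes_\delta G,\ g\in G)
\end{equation}
defines an isomorphism of $(A\rtimes_\delta G)\rtimes_{\widehat\delta}G$ onto $A\otimes\K$. It is \emph{normal} if the same holds for $(A\rtimes_\delta G)\rtimes_{\widehat\delta,r}G$; see \cite{EKQ}.

\subsection{Faithful conditional expectations}\label{sec:faithful}

A conditional expectation $\varphi$ is \emph{faithful} if $\varphi(a^*a)=0$ implies $a=0$. We use two standard facts. First, the expectation $\mathcal E\colon B\rtimes_{\gamma,r}G\to B$, $\mathcal E(bu_g)=\delta_{g,1}b$, is faithful \cite[Proposition~4.1.9]{BO}. Second, if $\varphi$ is faithful, so is $\varphi\otimes\id$. Indeed, if $x\ge0$ and $(\varphi\otimes\id)(x)=0$, then $\varphi$ kills each positive slice $(\id\otimes\omega)(x)$, with $\omega$ a state. These slices therefore vanish, and so $x=0$.

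\section{Separated graph \cstar{}algebras}\label{sec:full}

We begin with the combinatorial statement, which follows from the classical argument of \cite{GT}.

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
Choose a set $V\subseteq F^0$ of orbit representatives. Every vertex of $F$ is uniquely $g\cdot v$ with $v\in V$, and every edge is uniquely $g\cdot e$ with $s(e)\in V$. We may thus identify $E^0$ with $V$, $E^1$ with $s^{-1}(V)$, and $C_v$ with $D_v$. Define $c(e)$ by $r_F(e)=c(e)\cdot r_E(e)$. Then $(x,g)\mapsto g\cdot x$ is an equivariant bijection on vertices and on edges which preserves sources and ranges. It carries the sets $X\times\{g\}$ to the sets $g\cdot X$, and these are exactly the members of $D$.
\end{proof}

\subsection{Cuntz--Krieger families and a duality criterion}

A \emph{Cuntz--Krieger $(E,C)$-family} in a \cstar{}algebra consists of mutually orthogonal projections $P_v$ ($v\in E^0$) and elements $S_e$ ($e\in E^1$) such that
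\begin{enumerate}
\item $P_{s(e)}S_e=S_e=S_eP_{r(e)}$;
\item $S_e^*S_f=\delta_{e,f}P_{r(e)}$ whenever $e,f\in X\in C$;
\item $\sum_{e\in X}S_eS_e^*=P_v$ whenever $X\in C_v$ is finite.
\end{enumerate}
The algebra $C^*(E,C)$ is generated by a universal such family. By universality, an action on a separated graph induces an action on its \cstar{}algebra.

Fix a labeling $c$ and put $(F,D)=(E\times_cG,C\times_cG)$. In this subsection, $A$ and $B$ are any \cstar{}algebras generated by Cuntz--Krieger families $\{P_v,S_e\}$ for $(E,C)$ and $\{P_{(v,g)},S_{(e,g)}\}$ for $(F,D)$. We assume that translation induces an action $\gamma$ on $B$, and we let $R$ be either $B\rtimes_\gamma G$ or $B\rtimes_{\gamma,r}G$. In $R$ we then have
\[u_kP_{(v,g)}=P_{(v,kg)}u_k,\qquad u_kS_{(e,g)}=S_{(e,kg)}u_k.\]

There are two natural Cuntz--Krieger $(E,C)$-families:
\begin{align}
&P_v\otimes1,&&S_e\otimes c(e)&&\text{in }A\otimes C^*(G),\label{eq:fam1}\\
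&P'_v=P_{(v,1)},&&S'_e=S_{(e,1)}u_{c(e)}&&\text{in }R.\label{eq:fam2}
\end{align}
For the first, the labels cancel in relations (2) and (3). For the second, the relations follow from those for the sets $X\times\{1\}$, because
\[u_{c(e)}^*P_{r(e,1)}u_{c(e)}=P'_{r(e)},\qquad S'_eS_e'^*=S_{(e,1)}S_{(e,1)}^*.\]

\begin{proposition}\label{prop:criterion}
Suppose that there are a homomorphism $\delta\colon A\to A\otimes C^*(G)$ sending the generators to \eqref{eq:fam1} and an injective homomorphism $\kappa\colon A\to R$ sending them to \eqref{eq:fam2}. Then $\delta$ is a coaction, and
\[\Psi\colon A\otimes\K\to R,\qquad\Psi(a\otimes m_{g,h})=u_g\kappa(a)u_h^*,\]
is an isomorphism. It restricts to an equivariant isomorphism $A\rtimes_\delta G\to B$ with
\begin{equation}\label{eq:iso}
P_v\otimes m_{g,g}\longmapsto P_{(v,g)},\qquad S_e\otimes m_{g,gc(e)}\longmapsto S_{(e,g)}.
\end{equation}
The coaction $\delta$ is maximal if $R$ is the full crossed product, and normal if $R$ is the reduced one.
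\end{proposition}

\begin{proof}
A \emph{monomial} $x$ is a nonempty product of elements $P_v$, $S_e$, $S_e^*$. Its label $c(x)$ is the corresponding product of elements $1$, $c(e)$, $c(e)^{-1}$. Monomials span a dense subspace of $A$, and
\[\delta(x)=x\otimes c(x),\qquad\kappa(x)\in Bu_{c(x)}.\]
The first formula gives the coaction identity. It also gives $x\otimes g=\delta(x)(1\otimes c(x)^{-1}g)$, and $(\id\otimes1_G)\delta=\id$ for the trivial representation $1_G$. So $\delta$ is a coaction, and by \eqref{eq:units},
\begin{equation}\label{eq:span}
A\rtimes_\delta G=\cspn\{x\otimes m_{g,gc(x)}:x\text{ a monomial},\ g\in G\}.
\end{equation}

For $k\ne1$ we have $P'_vu_kP'_w=P_{(v,1)}P_{(w,k)}u_k=0$. Every monomial is fixed by a vertex projection on each side, so $\kappa(A)u_k\kappa(A)=0$. Hence the formula for $\Psi$ defines a homomorphism on each finite matrix algebra over $A$, and thus on $A\otimes\K$. Its kernel, like every closed ideal, has the form $I\otimes\K$. Since $\Psi(a\otimes m_{1,1})=\kappa(a)$, we get $I=0$.

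Next,
\[\Psi(x\otimes m_{g,gc(x)})=u_g\bigl(\kappa(x)u_{c(x)}^*\bigr)u_g^*\in B,\]
and the cases $x=P_v$ and $x=S_e$ give \eqref{eq:iso}. By \eqref{eq:span}, $\Psi(A\rtimes_\delta G)=B$. Finally, \eqref{eq:units} yields
\[\Psi\bigl((1\otimes\rho_k)z(1\otimes\rho_l)^*\bigr)=u_k\Psi(z)u_l^*\qquad(z\in A\otimes\K).\]
With $k=l$, this is the asserted equivariance. With $k=1$, it shows that $\Psi(z(1\otimes\rho_g))=\Psi(z)u_g$. So $\Psi$ is onto, and when $B$ is identified with $A\rtimes_\delta G$, the isomorphism $\Psi^{-1}$ is the map \eqref{eq:canonical}. This is the definition of maximality or of normality, according to the choice of $R$.
\end{proof}

\subsection{Duality for the full \cstar{}algebras}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $A=C^*(E,C)$, $B=C^*(F,D)$ and $R=B\rtimes_\gamma G$. Universality provides $\delta_c$ and $\kappa$. By Proposition~\ref{prop:criterion}, it remains to see that $\kappa$ is injective.

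The elements $P_v\otimes m_{g,g}$ and $S_e\otimes m_{g,gc(e)}$ form a Cuntz--Krieger $(F,D)$-family in $A\otimes\K$: for $e,f\in X\in C$,
\begin{align*}
(S_e\otimes m_{g,gc(e)})^*(S_f\otimes m_{g,gc(f)})&=\delta_{e,f}P_{r(e)}\otimes m_{gc(e),gc(e)},\\
(S_e\otimes m_{g,gc(e)})(S_e\otimes m_{g,gc(e)})^*&=S_eS_e^*\otimes m_{g,g},
\end{align*}
and relation (1) is immediate. By \eqref{eq:units}, the resulting homomorphism $\Phi\colon B\to A\otimes\K$ intertwines $\gamma$ with $\Ad(1\otimes\rho)$. So there is a homomorphism $\Theta\colon R\to A\otimes\K$ with $\Theta(bu_g)=\Phi(b)(1\otimes\rho_g)$. We have
\[\Theta\kappa(P_v)=P_v\otimes m_{1,1},\qquad\Theta\kappa(S_e)=S_e\otimes m_{1,c(e)}\rho_{c(e)}=S_e\otimes m_{1,1}.\]
Thus $\Theta\kappa(a)=a\otimes m_{1,1}$ for all $a$, and $\kappa$ is injective.
\end{proof}

\section{Reduced separated graph \cstar{}algebras}\label{sec:reduced}

In this section all separated graphs are finitely separated.

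\subsection{Reduced amalgamated free products}\label{sec:amalg}

We recall the definition from \cite{AG}. For $X\in C$, let $E_X$ be the graph with vertex set $E^0$ and edge set $X$. By \cite[Theorem~2.1]{AG}, there is a faithful conditional expectation $\varphi_X$ from $C^*(E_X)$ onto $C_0(E^0)=\cspn\{P_v\}$ with
\begin{equation}\label{eq:phiX}
\varphi_X(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,|X|^{-|\mu|}P_{s(\mu)}
\end{equation}
for paths $\mu,\nu$ in $E_X$, where $S_\mu$ is the product along $\mu$ and $S_v=P_v$.

The algebra $C^*_r(E,C)$ is the reduced free product, in the sense of Voiculescu \cite{V}, of the pairs $(C^*(E_X),\varphi_X)$ amalgamated over $C_0(E^0)$; see \cite[Definitions~3.3 and~3.5]{AG}. It is generated by $C_0(E^0)$ and copies of the $C^*(E_X)$ containing it. It has a conditional expectation $\varphi_E$ onto $C_0(E^0)$ which extends every $\varphi_X$ and satisfies
\begin{equation}\label{eq:freeness}
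\varphi_E(a_1\cdots a_n)=0\quad\text{if }a_i\in\ker\varphi_{X_i}\text{ and }X_i\ne X_{i+1}\text{ for all }i.
\end{equation}
As recorded in \cite[Definition~3.5]{AG}, $\varphi_E$ is faithful, by \cite[Theorem~2.1]{I}. The generators of $C^*_r(E,C)$, still denoted $P_v$ and $S_e$, form a Cuntz--Krieger family with all $P_v\ne0$. We write $\Lambda\colon C^*(E,C)\to C^*_r(E,C)$ for the quotient map.

\subsection{Conditional expectations and reduced words}

For $e\in X\in C$, put
\[T_e=S_eS_e^*-|X|^{-1}P_{s(e)}.\]

\begin{definition}
The symbols $S_e$, $S_e^*$, $T_e$ with $e\in X$ are the \emph{letters} of \emph{color} $X$. A \emph{word} is a nonempty finite string of letters. It is \emph{reduced} if no two adjacent letters form one of the \emph{forbidden pairs}
\[S_eS_e^*,\qquad S_e^*S_f,\qquad S_e^*T_f,\qquad T_eS_f,\qquad T_eT_f,\]
where $e$ and $f$ lie in the same member of $C$.
\end{definition}

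A word can be evaluated in any Cuntz--Krieger family, and we use the same symbol for its value in the canonical one. This value may be zero. We never need linear independence.

\begin{lemma}\label{lem:words}
The vertex projections and the reduced words span a dense subspace of $C^*(E,C)$. In $C^*_r(E,C)$, we have $\varphi_E(w)=0$ for every reduced word $w$.
\end{lemma}

\begin{proof}
For $e,f\in X\in C_v$ and $t=|X|^{-1}$,
\begin{gather*}
S_eS_e^*=T_e+tP_v,\qquad S_e^*S_f=\delta_{e,f}P_{r(e)},\qquad S_e^*T_f=(\delta_{e,f}-t)S_e^*,\\
T_eS_f=(\delta_{e,f}-t)S_f,\qquad T_eT_f=(\delta_{e,f}-t)(T_f+tP_v)-tT_e.
\end{gather*}
A vertex projection next to a letter either fixes it or kills it. So a word that is not reduced is a linear combination of shorter words and vertex projections. The first claim follows by induction on length.

For the second, cut $w$ into maximal blocks of one color. Each block is reduced, so by \eqref{eq:freeness} we may assume that $w$ has a single color $X$. Then only a letter $S_f^*$ can follow $S_e^*$ or $T_e$. Hence, unless its value is zero, $w$ has the form $S_\mu S_\nu^*$ or $S_\mu T_eS_\nu^*$, where $\mu,\nu$ are paths in $E_X$ with a common range, possibly of length zero.

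In the first case $\mu\ne\nu$, since $w$ is nonempty and contains no $S_eS_e^*$. So $\varphi_X(w)=0$ by \eqref{eq:phiX}. In the second case $w=S_{\mu e}S_{\nu e}^*-tS_\mu S_\nu^*$, and
\[\varphi_X(w)=\delta_{\mu,\nu}\bigl(t^{|\mu|+1}-t\cdot t^{|\mu|}\bigr)P_{s(\mu)}=0.\qedhere\]
\end{proof}

The usual argument with faithful expectations now gives a substitute for the gauge-invariant uniqueness theorem.

\begin{proposition}\label{prop:unique}
Consider a Cuntz--Krieger $(E,C)$-family in a \cstar{}algebra $Q$ whose vertex projections are all nonzero. Suppose that a faithful conditional expectation $\psi$ on $Q$ fixes these projections and kills the value of every reduced word. Then the family induces an injective homomorphism $C^*_r(E,C)\to Q$.
\end{proposition}

\begin{proof}
The family induces a homomorphism $\pi\colon C^*(E,C)\to Q$ and an embedding $\iota\colon C_0(E^0)\to Q$. By Lemma~\ref{lem:words}, $\psi\pi=\iota\varphi_E\Lambda$. Therefore
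\[\pi(a)=0\iff\psi\pi(a^*a)=0\iff\varphi_E\Lambda(a^*a)=0\iff\Lambda(a)=0.\qedhere\]
\end{proof}

\subsection{Duality for the reduced \cstar{}algebras}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $(F,D)$ be the skew product, $A=C^*_r(E,C)$ and $B=C^*_r(F,D)$. We obtain the data for Proposition~\ref{prop:criterion} by applying Proposition~\ref{prop:unique} three times. Each expectation below is faithful, by Sections~\ref{sec:faithful} and~\ref{sec:amalg}, and fixes the relevant vertex projections, which are nonzero. Only the condition on reduced words has to be checked.

\emph{The action.} An automorphism of $(F,D)$ permutes the reduced words. Taking $\psi=\varphi_F$, we see that it induces an endomorphism of $B$. Thus translation induces an action $\gamma$ on $B$. Put $R=B\rtimes_{\gamma,r}G$.

\emph{The coaction.} In the family \eqref{eq:fam1}, the letter $T_e$ has the value $T_e\otimes1$. So a reduced word $w$ has the value $w\otimes g$ for some $g\in G$, and this is killed by $\psi=\varphi_E\otimes\id$. We obtain $\delta_c^r\colon A\to A\otimes C^*(G)$.

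\emph{The embedding.} In the family \eqref{eq:fam2}, the letters $S_e$, $S_e^*$, $T_e$ have the values
\[S_{(e,1)}u_{c(e)},\qquad u_{c(e)}^*S_{(e,1)}^*,\qquad T_{(e,1)},\]
the last because $|X\times\{1\}|=|X|$. Moving the unitaries to the right changes only the second coordinates of the edges. So a word $w$ has the value $\widetilde wu_g$, where $g\in G$ and $\widetilde w$ is a word for $(F,D)$ that becomes $w$ when second coordinates are erased. Erasing them takes forbidden pairs to forbidden pairs. Hence $\widetilde w$ is reduced if $w$ is, and then Lemma~\ref{lem:words} for $(F,D)$ shows that $\psi=\varphi_F\mathcal E$ kills $\widetilde wu_g$. We obtain an injective $\kappa\colon A\to R$.

Proposition~\ref{prop:criterion} now applies. The coaction, the action and the isomorphism \eqref{eq:iso} have the same formulas on generators as their full counterparts, so they commute with the quotient maps.
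\end{proof}

\begin{remark}
Lifting to the skew product need not preserve the blocks of one color. If $e$ is a loop with $c(e)\ne1$, then $S_eS_e$ lifts to $S_{(e,1)}S_{(e,c(e))}$, which has two colors. This is the obstacle to comparing the two expectations directly by \eqref{eq:freeness}, and the reason for using a condition on adjacent letters.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:GT}, we may assume that $(F,D)$ is a skew product of $(F/G,D/G)$ with the translation action. One of these graphs is finitely separated exactly when the other is. The required isomorphisms are the maps $\Psi^{-1}$ of Proposition~\ref{prop:criterion} in the full and reduced cases. They commute with the quotient maps because both are given by \eqref{eq:iso} and \eqref{eq:canonical}.
\end{proof}

\section{The Fell bundle approach}\label{sec:Fell}

We close with the remaining statements from the introduction of \cite{ABD}. The spectral subspaces $A_g=\{a:\delta(a)=a\otimes g\}$ of a coaction $\delta$ on $A$ form a Fell bundle $\A$. The maps $Q_g=(\id\otimes\chi_g)\delta$, where $\chi_g$ is the functional on $C^*(G)$ with $\chi_g(h)=\delta_{g,h}$, are contractive projections onto them. We use two general facts. If $\delta$ is maximal, then $A\cong C^*(\A)$ \cite[Proposition~4.2]{EKQ}. If the expectation $Q_1$ is faithful, then $A\cong C^*_r(\A)$ \cite[Chapter~19]{Ex}.

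\begin{corollary}
Let $\A=(A_g)_{g\in G}$ be the Fell bundle of $\delta_c$. Then $A_g$ is the closed span of the monomials with label $g$, and $C^*(E,C)\cong C^*(\A)$.

Suppose that $(E,C)$ is finitely separated. Let $\NN=\{a\in C^*(E,C):\varphi_E\Lambda(a^*a)=0\}$ and $\J=(A_g\cap\NN)_{g\in G}$. Then $\J$ is an ideal of $\A$, the quotient $\A/\J$ is isomorphic to the Fell bundle $\A^r$ of $\delta_c^r$, and $C^*_r(E,C)\cong C^*_r(\A/\J)$.
\end{corollary}

\begin{proof}
The projection $Q_g$ fixes the monomials with label $g$ and kills the others. Together with maximality, this proves the first part.

Let $Q_g^r$ be the projections for $\delta_c^r$. Since $\Lambda Q_g=Q_g^r\Lambda$, the map $\Lambda$ sends $A_g$ onto $A_g^r$. Since $\varphi_E$ is faithful, $\NN=\ker\Lambda$. So $\J$ is an ideal and $\A/\J\cong\A^r$. Finally, $Q_1^r$ fixes the vertex projections and sends each word to itself or to zero. Lemma~\ref{lem:words} gives $\varphi_EQ_1^r=\varphi_E$, so $Q_1^r$ is faithful and $C^*_r(E,C)\cong C^*_r(\A^r)$.
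\end{proof}

This is \cite[Theorem~1.4]{ABD}. Taking for $c$ the inclusion of $E^1$ into the free group on $E^1$ gives \cite[Corollary~1.5]{ABD}.

\end{document}
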